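# Consistent Sphere Truncations of 0-Branes to Two-Dimensional Dilaton Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the two-dimensional dilaton gravity theories that are exact, rotation-covariant truncations on $S^{D-2}$ of the Einstein–Maxwell–dilaton theory of 0-branes. The result holds for every $D\ge4$, every dilaton coupling and any finite field content. For an Ansatz of the standard Kaluza–Klein form there are only three possibilities: a spherically symmetric sector, an $SU(2)$-invariant sector in $D=5$, or an $SL(D-1)/SO(D-1)$ sigma model. The last requires the Kaluza–Klein value of the coupling. The proof embeds the retained scalars isometrically in the space of wave polarizations and computes the curvature of their target space. We also show that at most $(D-2)(D+1)/2$ scalars can be retained, even if the Ansatz depends on any finite number of derivatives.

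## 1 Introduction

Holography relates the worldvolume theory of a brane to gravity on its near-horizon geometry [1]. For a dilatonic 0-brane this geometry is conformal to $AdS_2\times S^{D-2}$ [2], so one expects a description by two-dimensional gravity. Youm [3] related the sphere reduction, for arbitrary dimension and dilaton coupling, to known dilaton gravity models and compared their symmetries with those of the conformal mechanics of a probe. The asymptotic symmetries of these models were studied in Ref. [4].

These models contain no propagating field. To describe other operators of the dual quantum mechanics one must add Kaluza–Klein modes. Solutions of the enlarged theory then lift to $D$ dimensions only if the truncation is consistent. Cvetič, Lü and Pope [5] listed the sphere reductions that keep all the rotation gauge fields. They required the torus reduction to have a symmetry group containing the rotations, and they left reductions to two dimensions aside. Ciceri and Samtleben [6] supplied that case, constructing an $SL(D-1)/SO(D-1)$ gauged sigma model at one value of the dilaton coupling. For $D=10$ it is a sector of the reduction of Ref. [7].

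The converse has not, to our knowledge, been established. The criterion of Ref. [5] presupposes that the truncated theory is a gauging of the torus reduction, and it concerns one field content. Generalized geometry gives sufficient conditions for consistency [8]. The test of Refs. [9,10] is a necessary condition on the gauge fields, which Liu and Pope [11] used to exclude the breathing mode from the $S^5$ reduction of type IIB supergravity.

Here we prove the converse for 0-branes, without assuming a field content, a vacuum or supersymmetry. We find that, for $D\neq5$, a rotation-covariant truncation of the standard form can keep a non-singlet field only at the coupling of Ref. [6]. Its scalar sector is then exactly the one found there.

We take from Refs. [9,10] the idea that the stress tensor of the retained fields must be uniform on the sphere, and apply it to the null energy of the scalars. The relation to the torus reduction assumed in Ref. [5] is replaced by a curvature identity derived from the field equations.

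Section 2 recalls the 0-brane theory and defines the truncations. Section 3 derives the isometric embedding and the curvature identity. Section 4 gives the classification and applies it to the models of Ref. [3]. Section 5 extends the bound on the field content to Ansätze with derivatives.

## 2 0-Branes and Their Truncations

Let $n=D-2\ge2$. We consider the action

$$S=\frac1{2\kappa_D^2}\int d^Dx\sqrt{-G}\left[R_G-\tfrac12(\partial\phi)^2-\tfrac14e^{c\phi}F^2-\mathcal V(\phi)\right],\tag{1}$$

and set

$$\Delta=c^2+\frac{2(n-1)}{n}.\tag{2}$$

The coupling of Ref. [3] is $a=c\sqrt{2/n}$. The value $\Delta=4$ arises in the circle reduction of pure gravity. The potential $\mathcal V$ is arbitrary, except in sections 4.3 and 4.4, where it vanishes.

For $\mathcal V=0$ the extreme 0-brane has

$$ds^2=-H^{-\frac{4(n-1)}{n\Delta}}dt^2+H^{\frac4{n\Delta}}(dr^2+r^2d\Omega_n^2),\qquad e^{c\phi}=H^{2c^2/\Delta},\tag{3}$$

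with $H=1+(\mu/r)^{n-1}$. For $c\ne0$, its near-horizon region is described by [3]

$$S_2=\int d^2x\sqrt{-g}\left[\Phi R_g+\alpha\frac{(\partial\Phi)^2}{\Phi}+\Lambda\Phi\right],\tag{4}$$

$$\alpha=\frac{n+1}n-\frac{2(n-1)^2}{n^2c^2},\qquad \Lambda=\frac{n-1}{\mu^2}\left(n-\frac{2(n-1)}\Delta\right).$$

We enlarge (4) by gauge fields $A^\alpha$, with dual field strengths $f^\alpha$, and by $k$ scalars $q^I$ valued in a connected manifold $N$. Writing $z^A=(\Phi,q^I)$, we allow any gauge-invariant action

$$S_2=\int d^2x\sqrt{-g}\left[\Phi R_g-\mathcal G_{AB}(z)\,Dz^A\!\cdot\! Dz^B-\mathcal B_{AB}(z)\,\epsilon^{\mu\nu}D_\mu z^AD_\nu z^B+\mathcal L(z,f)\right].\tag{5}$$

Here $\mathcal G_{IJ}$ is positive definite, $\partial^2\mathcal L/\partial f\partial f$ is invertible, and $\Phi$ is neutral. In null coordinates $(u,v)$ the field equations include

$$\nabla_u\nabla_u\Phi=-\mathcal G_{AB}D_uz^AD_uz^B,\qquad \Box\Phi=U(z,f),\tag{6}$$

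$$D_vD_uq^I+C^I_{AB}(z)\,D_vz^AD_uz^B=g_{uv}\,U^I(z,f).\tag{7}$$

The gauge field equations make $Df$ linear in $Dz$. At fixed $\Phi$, the coefficients $C^I_{JK}$ define a metric connection $\mathcal D$ on $N$. Its torsion $T$ is a closed three-form, proportional to $d\mathcal B$.

By the characteristic initial value problem, the following quantities can be prescribed freely at a point: $z$, $f$, $\partial_u\Phi$, $\partial_v\Phi$, and all $\nabla_u^jq$ and $\nabla_v^jq$. They determine all other covariant derivatives.

A *standard Ansatz* is a gauge-covariant map of the form

$$ds^2=e^{2w}g_{\mu\nu}dx^\mu dx^\nu+h_{mn}Dy^mDy^n,\qquad Dy^m=dy^m+K^m_\alpha(y)A^\alpha,$$

$$F=F_{uv}\,du\wedge dv+F_{\mu m}\,dx^\mu\wedge Dy^m+\tfrac12F_{mn}Dy^m\wedge Dy^n,\tag{8}$$

with the following properties:

- $w$, $h_{mn}$ and $\phi$ are arbitrary smooth functions of $(z,y)$.
- $F_{\mu m}$ is linear in $D_\mu z$ and $\star D_\mu z$, with coefficients depending on $(z,y)$.
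- $F_{uv}/g_{uv}$ and $F_{mn}$ are arbitrary smooth functions of $(z,f,y)$.
- The internal volume density $\rho=\sqrt{\det h}$ satisfies $\partial_\Phi\rho\ne0$.

The Ansatz is *consistent* if it maps all solutions of (5) to solutions of (1). The reductions of Refs. [3,6] and the group manifold reduction [12] are of this form.

A truncation on $S^n$ is *rotation-covariant* if $SO(n+1)$ acts as a symmetry of (5), fixes a point $q=0$ of $N$, and is carried by the Ansatz into the rotations of the sphere. The gauge algebra is taken to be an ideal $\mathfrak k$ of $so(n+1)$, possibly zero, with the $K_\alpha$ the corresponding rotations. We also allow abelian gauge fields that are rotation singlets and act on neither $q$ nor $y$. The scalars transform in the representation $W=T_0N$.

## 3 Null Structure of the Truncations

In this section the internal manifold is arbitrary until we specialize to $q=0$.

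Let $L=\partial_u-A^\alpha_uK_\alpha$, which generates the null hypersurfaces of constant $v$. Split $\frac12h^{-1}\mathcal L_Lh$ into its trace $\theta$ and its traceless part $\sigma$, and define

$$\Sigma=(s,e,\sigma)=\left(L\phi,\;e^{c\phi/2}F_{um},\;\sigma\right),\qquad |\Sigma|^2=\tfrac12s^2+\tfrac12|e|^2+\operatorname{tr}\sigma^2.\tag{9}$$

The vector $\Sigma$ lies in $E=\mathbf R\oplus\mathbf R^n\oplus\mathrm{Sym}^2_0\mathbf R^n$, the space of dilaton, photon and graviton polarizations. We call these summands the types $s$, $e$ and $\sigma$. A bar denotes the corresponding object for the $v$ direction.

The $uu$ Einstein equation is the Raychaudhuri equation

$$L\theta-\kappa\theta+\frac{\theta^2}n+|\Sigma|^2=0,\qquad \nabla_LL=\kappa L.\tag{10}$$

For a standard Ansatz, $\theta=\partial_A\ln\rho\;D_uz^A$. The free quantity $\nabla_u^2q^I$ enters (10) only through the term $\partial_I\ln\rho\,\nabla_u^2q^I$. Hence $\rho$ is independent of $q$.

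Now take $\partial_u\Phi=0$ at the point considered, so that $\theta=0$. Then $\Sigma=PX$, where $X=D_uq$ and $P$ is a linear map depending on $(z,y)$. Equations (6) and (10) give

$$|PX|^2=\lambda\,\mathcal G_{IJ}X^IX^J,\qquad \lambda=\partial_\Phi\ln\rho\neq0.\tag{11}$$

So $P$ is injective, and

$$k\le\dim E=\tfrac12(D-2)(D+1).\tag{12}$$

We fix $\Phi$ and $y$ from now on. Since $\lambda$ is constant on $N$, we may normalize the metric of $N$ so that $P$ is an isometry. We regard $P=(s,e,\sigma)$ as an $E$-valued one-form on $N$.

The $v$ direction gives a second isometry $\bar P=(s,\bar e,\sigma)$. Its first and last entries are those of $P$, because they are derivatives of the same functions $\phi$ and $h$. Therefore $|\bar e(X)|=|e(X)|$ for all $X$.

Next take $\partial_u\Phi=\partial_v\Phi=0$, and consider the equations with no free $u$ or $v$ index. Each term carries two derivatives, if $F$ and $f$ count as one. After (6) and (7) are used, every term is either bilinear in $D_uq$ and $D_vq$ or depends on $(z,f,y)$ alone. The two kinds must cancel separately. The bilinear terms contain no $y$ derivative and none of $f$, $F_{uv}$, $F_{mn}$, so they can be computed with $y$ frozen.

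Write $\doteq$ for equality of bilinear terms. The dilaton, Maxwell, Bianchi and traceless internal Einstein equations are

$$\partial_u\partial_v\phi\doteq\tfrac c2\,e\cdot\bar e,\qquad \partial_u\!\left(e^{c\phi}h^{mn}F_{vn}\right)+\partial_v\!\left(e^{c\phi}h^{mn}F_{un}\right)\doteq0,$$

$$\partial_uF_{vm}\doteq\partial_vF_{um},\qquad \partial_u\bar\sigma+\partial_v\sigma\doteq-(e\odot\bar e)_0.\tag{13}$$

Here $e\odot\bar e=\frac12(e\bar e^T+\bar ee^T)$, and the subscript $0$ denotes the traceless part.

Let $\nabla$ be the connection on $E$ that acts on internal vectors as $d+\sigma$. It preserves $h$. The definition of $\sigma$ gives $\partial_u\bar\sigma+\partial_v\sigma\doteq2\nabla_v\sigma$. Equations (13) then combine into $\nabla_v\Sigma\doteq\Gamma(\bar e)\Sigma$, where

$$\Gamma(\xi)(s,e,\sigma)=\left(\tfrac c2\,e\cdot\xi,\;\;\Theta\,\xi,\;\;-\tfrac12(e\odot\xi)_0\right),\qquad\Theta=\sigma-\tfrac c2s.\tag{14}$$

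The operator $\Gamma(\xi)$ is antisymmetric for the norm (9). Using (7), and then exchanging $u$ and $v$, we obtain for vector fields $X,Y$ on $N$

$$\nabla_X(PY)-\Gamma(\bar e(X))PY=P\,\mathcal D_XY,$$

$$\nabla_X(\bar PY)-\Gamma(e(X))\bar PY=\bar P\left(\mathcal D_XY-T(X,Y)\right).\tag{15}$$

The first equation says that $P$ is parallel for $\mathcal D$ and $\nabla-\Gamma(\bar e)$, so it intertwines their curvatures. The curvature of $\nabla$ is the infinitesimal rotation $-[\sigma(X),\sigma(Y)]$. The exterior covariant derivative of $\bar e$ follows by antisymmetrizing the second equation. The curvature $R$ of $\mathcal D$ therefore obeys

$$PR(X,Y)Z=\Big\{-[\sigma(X),\sigma(Y)]+\Gamma(b)+[\Gamma(\bar e(X)),\Gamma(\bar e(Y))]\Big\}PZ,\tag{16}$$

$$b=\Theta(X)e(Y)-\Theta(Y)e(X)+\bar e(T(X,Y)).$$

Since $s=d\phi$ is closed, (15) also gives

$$s(T(X,Y))=\tfrac c2\left(e(X)\cdot\bar e(Y)-e(Y)\cdot\bar e(X)\right).\tag{17}$$

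On a vector $e$ of type $e$, the definitions (2) and (14) give

$$[\Gamma(\xi),\Gamma(\xi')]\,e=\tfrac14(\Delta-3)\left(\xi'(\xi\cdot e)-\xi(\xi'\cdot e)\right).\tag{18}$$

Now specialize to a rotation-covariant truncation at $q=0$. There $P$ and $\bar P$ commute with the stabilizer $SO(n)$ of $y$. By Schur's lemma $\bar e=Oe$, where $O=\pm1$ for $n\ge3$ and $O$ is a rotation for $n=2$. In either case $O$ drops out of the commutator in (16).

Let $X,Y$ be orthonormal, each of a single type, with $\bar e(T(X,Y))=0$. From (16) and (18), the sectional curvatures $K=\langle R(X,Y)Y,X\rangle$ are

$$K_{s\sigma}=0,\qquad K_{se}=-\tfrac12c^2,\qquad K_{ee'}=\tfrac12(3-\Delta),$$

$$K_{\sigma e}=-\tfrac12|\sigma e|^2,\qquad K_{\sigma\sigma'}=-\big|[\sigma,\sigma']\big|^2.\tag{19}$$

Here unit vectors have $s^2=2$, $|e|^2=2$ or $\operatorname{tr}\sigma^2=1$. Summing over orthonormal bases,

$$\sum_{\sigma'}K_{\sigma\sigma'}=-n,\qquad \sum_eK_{\sigma e}=-1,\qquad\sum_\sigma K_{\sigma e}=-\frac{(n-1)(n+2)}{2n}.\tag{20}$$

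These expressions are manifestly invariant only under $SO(n)$. The tensors $R$ and $T$ must be invariant under $SO(n+1)$, and this requirement drives the classification.

## 4 Classification of the Two-Dimensional Theories

Let $H_\ell$ denote the spherical harmonics of degree $\ell$. Our main result is that **every consistent, rotation-covariant standard truncation of (1) on $S^{D-2}$ is of one of the following types:**

- **Type I.** $SO(D-1)$ acts trivially on all two-dimensional fields, and $k\le1$. Every lifted solution is spherically symmetric.
- **Type II.** $D=5$, and one $SU(2)$ factor of $SO(4)$ acts trivially on all two-dimensional fields. Every lifted solution is invariant under it.
- **Type III.** $\Delta=4$ and $W=H_2$. The torsion vanishes, and $N$ is locally the symmetric space $SL(D-1,\mathbf R)/SO(D-1)$.

Types I and II occur for every coupling, because invariant sectors are consistent. Type III is realized by the construction of Ref. [6]. That paper checks the Maxwell, Bianchi and dilaton equations for all $D$, and refers to special cases, including $D=10$ [7], for the Einstein equations. Our proof does not use this construction.

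### 4.1 Scalar fields

By (11), the restriction of $W$ to $SO(n)$ is a subrepresentation of $E$, in which each type occurs once.

For $n\ne3$, the branching rule shows that the only irreducible representations with this property are $H_0$, $H_1$ and $H_2$. They occupy the types $s$, $s\oplus e$ and $s\oplus e\oplus\sigma$. Each uses the type $s$, so $W$ is zero or one of these three.

For $n=3$, the representation $(j_L,j_R)$ restricts to spins $|j_L-j_R|,\dots,j_L+j_R$. Besides $H_0$, $H_1=(\frac12,\frac12)$ and $H_2=(1,1)$, we may have:

- $(1,0)$, which occupies $e$;
- $(2,0)$, which occupies $\sigma$;
- $(\frac32,\frac12)$, which occupies $e\oplus\sigma$;
- the mirror images of these three.

Then $W$ is a sum of such representations occupying disjoint types. We examine the possibilities in turn, up to mirror image.

**$W$ cannot contain $H_1$.** Let $X,Y\in H_1$ be of types $s$ and $e$. Then $R(X,Y)Y\in H_1$. This is clear for $n\ne3$. For $n=3$ it holds because $-1\in SO(4)$ acts as $-1$ on $H_1$ and as $+1$ on the only other possible summands, $(2,0)$ and $(0,2)$. The $\sigma$ component of (16) therefore gives $(e(Y)\odot b)_0=0$, and so $b=0$.

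For $n\ge3$, the torsion vanishes on $H_1$, since $W$ contains no part of the adjoint representation $\Lambda^2H_1$. Then $b=0$ implies $c=0$.

For $n=2$, choose $X,Y,Y'$ with $s(X)=1$ and with $e(Y),e(Y')$ an oriented orthonormal basis. Invariance gives $T(X,Y)=\tau Y'$ and $T(Y,Y')=\tau X$. If $O$ is a rotation by $\vartheta$, then (17) gives $\tau=-c\sin\vartheta$. The condition $b=0$ becomes

$$c\sin\vartheta\cos\vartheta=0,\qquad c\sin^2\vartheta=c/2.$$

Again $c=0$, and $\tau=0$.

With $c=0$ we have $\Delta<2$, so (19) gives $K_{se}=0$ and $K_{ee'}>0$. This is impossible, because $SO(n+1)$ is transitive on the two-planes of $H_1$.

**For $n=3$, $W$ cannot contain $W'=(\frac32,\frac12)$.** The only other possible summand is $H_0$. Invariance under $-1\in SO(4)$ shows that $T(W',W')\subset H_0$, so $\bar e(T)=0$ on $W'$. It also shows that $R(W',W')W'\subset W'$.

Take $X$ of type $\sigma$ and $Y=Z$ of type $e$. The $s$ component of (16) gives $c\,e\cdot\sigma e=0$. Hence $c=0$ and $\Delta=4/3$.

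The sum of $K(X,Y)$ over an orthonormal basis $Y$ of $W'$ is an invariant quadratic form in $X$. It must be constant on the unit vectors of the irreducible space $W'$. By (19) and (20), it equals $-4$ for type $\sigma$ and $-\frac53+2\cdot\frac56=0$ for type $e$, a contradiction.

**For $n=3$, $W$ cannot contain $(1,0)\oplus(0,2)$.** Let $X,Y\in(0,2)$. These vectors are fixed by $SU(2)_L$, so $T(X,Y)$ has no $(1,0)$ component. The antisymmetric operator $R(X,Y)$ commutes with $SU(2)_L$, so it vanishes on $(1,0)$. But (16) says that it acts there as $-[\sigma(X),\sigma(Y)]$, which is not always zero.

**If $W=H_2$, then $\Delta=4$.** Since $\Lambda^2H_2$ does not contain $H_2$, we have $T=0$ at $q=0$. By (19) and (20), the Ricci curvature is $-nc^2/2$ in the direction $s$ and $-(n+1)$ in the directions $\sigma$. Irreducibility makes these equal. Thus $c^2=2(n+1)/n$, which is $\Delta=4$.

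To identify $N$ in this case, introduce the $(n+1)\times(n+1)$ matrices

$$M(\Sigma)=\begin{pmatrix}\sigma-\frac{cs}{2(n+1)}&\frac12e\\ \frac12e^T&\frac{ncs}{2(n+1)}\end{pmatrix},\qquad J(\xi)=\frac12\begin{pmatrix}0&-\xi\\ \xi^T&0\end{pmatrix}.\tag{21}$$

For $\Delta=4$, multiplication gives $\operatorname{tr}M^2=|\Sigma|^2$ and $M(\Gamma(\xi)\Sigma)=[J(\xi),M(\Sigma)]$. Write $M_X=M(PX)$. Wherever $T=0$ and $\bar e=\pm e$, the identity (16) becomes

$$M_{R(X,Y)Z}=-[[M_X,M_Y],M_Z].\tag{22}$$

This is the curvature of $SL(n+1)/SO(n+1)$.

We show that these two conditions hold on all of $N$. As $P$ is now an isomorphism, $\bar e=O(q)e$ everywhere, with $O$ orthogonal. At $q=0$ we have $T=0$ and $O=\pm1$. For $n=2$ the latter follows from (17), since $c\neq0$.

For $Y$ of type $e$, the $e$ components of (15) give $(\nabla_XO)e(Y)=-\bar e(T(X,Y))$. For a metric connection with closed, totally antisymmetric torsion, the first Bianchi identity reads [13]

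$$(\mathcal D_VT)(X,Y,Z)=\sum_{{\rm cyclic}\ XYZ}\langle R(X,Y)Z,V\rangle+(\text{terms quadratic in }T).$$

By (22) and the Jacobi identity, the cyclic sum vanishes when $T=0$ and $O=\pm1$. By (16), it is therefore locally bounded by a multiple of $|T|+|O\mp1|$. Along any curve from $q=0$, this quantity obeys a linear differential inequality with zero initial value, so it vanishes.

Thus (22) holds everywhere. In an orthonormal frame, $\nabla-\Gamma(\bar e)$ acts on $M$ by commutators with antisymmetric matrices, so $R$ is parallel. Hence $N$ is locally $SL(n+1)/SO(n+1)$, and the truncation is of type III.

In all remaining cases, either $W$ is trivial with $k\le1$, or $n=3$ and $W$ is fixed by one $SU(2)$, say $SU(2)_R$. A compact group that acts trivially on $T_0N$ acts trivially on $N$. It remains to restrict $\mathfrak k$.

### 4.2 Gauge fields

Set $K_f=f^\alpha K_\alpha$. At a point where $q=0$ and $Dz=0$, the traceless internal Einstein equation is

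$$e^{-4w}(K_f\odot K_f)_0+e^{c\phi}(F_{mp}F_n{}^p)_0+2e^{-2w}\sigma(\Box q)=0.\tag{23}$$

Suppose first that $n\ne3$. Then $W$ is trivial and the last term is absent. For $n=2$ the second term vanishes identically, so $\mathfrak k=0$.

For $n\ge4$, suppose $\mathfrak k=so(n+1)$. Let $f$ generate a rotation in one plane, and take $y$ on the unit circle of that plane. The two-form $F_{mn}(y)$ is invariant under the transverse $SO(n-1)$, so it vanishes. Since $K_f(y)\ne0$, this contradicts (23). Hence $\mathfrak k=0$, and the truncation is of type I.

For $n=3$, write $F_{mn}=\epsilon_{mnp}B^p$. The second term of (23) is then $-e^{c\phi}(B\odot B)_0$. Split $K_f=K_L+K_R$ according to $f=f_L+f_R$. To first order in $f$, covariance gives $B=\beta_LK_L+\beta_RK_R$.

Suppose that $\mathfrak k$ contains $su(2)_R$. The last term of (23) is invariant under $SU(2)_R$. The terms of order $f_R^2$, and those of order $f_Lf_R$ if $\mathfrak k=so(4)$, then give respectively

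$$\beta_R^2=e^{-4w-c\phi},\qquad\beta_L\beta_R=e^{-4w-c\phi}.\tag{24}$$

If $W$ contains $(1,0)$ or $(2,0)$, take $X=D_uq$ in that summand and consider the $um$ Einstein equation. The part of $R_{um}$ that depends on $f$ is proportional to $\rho^{-1}\mathcal L_L(\rho e^{-2w}h_{mn}K_f^n)$. By covariance, $Lw$ has no term of order $X$, $K_{D_uf}$ has none of order $Xf_R$, and $F_{uv}$ has none of order $f_R$. The terms of order $Xf_R$ therefore give

$$\sigma(X)K_R=C\,\beta_R\;e(X)\times K_R,\qquad C\ne0.$$

Exactly one of $\sigma(X)$ and $e(X)$ is nonzero, the vector $K_R(y)$ is arbitrary, and $\beta_R\neq0$. This is impossible. So $\mathfrak k\subset su(2)_L$, and the truncation is of type II.

If $W$ is trivial, suppose $\mathfrak k=so(4)$. Then $e=\bar e=0$, and the internal Maxwell equation at first order in $f$ says that $\operatorname{curl}B$ is a constant multiple of $K_L+K_R$. The fields $K_L$ and $K_R$ are eigenvectors of curl with opposite nonzero eigenvalues. Hence $\beta_L=-\beta_R$, which contradicts (24). So $\mathfrak k$ lies in one $su(2)$, and the truncation is of type I or II. This completes the classification.

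### 4.3 Dilatonic 0-brane case

Let $\mathcal V=0$ and $c\ne0$. A spherically symmetric solution with electric charge $Q$ and two-dimensional metric $\gamma=e^{2w}g$ satisfies

$$\Box_\gamma\rho=n(n-1)\rho^{1-2/n}-\frac{Q^2e^{-c\phi}}{2\rho},\qquad\nabla^\mu(\rho\nabla_\mu\phi)=-\frac{cQ^2e^{-c\phi}}{2\rho}.\tag{25}$$

Here $\rho$ is measured in units of the unit sphere. If $W$ contains no singlet, then $\phi$ is a function of $\rho$ on the invariant solutions. Since $(\partial\rho)^2$ is free, the second equation forces $\phi=\nu\ln\rho+{\rm const}$. For $Q\neq0$, eliminating $\Box_\gamma\rho$ gives

$$\nu=-\frac{2(n-1)}{nc},\qquad Q^2e^{-c\phi}=\frac{4(n-1)^2}{\Delta}\,\rho^{2(n-1)/n}.\tag{26}$$

With $\Phi=\rho/\mu^n$ and $\gamma=\Phi^{2/n}g$, equations (10) and (25) become the equations (6) of the model (4). So, up to field redefinitions, (4) is the only electrically charged truncation without scalars or gauge fields.

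In the asymptotically flat solution (3), $\phi$ is not linear in $\ln\rho$. A truncation that has (3) among its invariant solutions must therefore keep a singlet scalar, the breathing mode. For $D\ne5$ it is then of type I and keeps no non-singlet field.

For $D\neq5$, the classification also decides which models of Ref. [3] can be extended by non-singlet fields:

- The D0-brane and the $D=4$ black hole with $a=\sqrt3$ have $\Delta=4$. Their only possible non-singlet scalar sector is that of Ref. [6].
- The $D=6$ d0-brane, and the $D=4$ black holes with $a=1$ and $a=1/\sqrt3$, admit no such extension.
- The Jackiw–Teitelboim model $\alpha=0$ has $\Delta=4(D-3)/(D-1)<4$ and admits none.
- The conformal CGHS model $\alpha=1$ has $\Delta=2(D-3)$. This equals 4 only in $D=5$, so it admits none either.

### 4.4 Non-dilatonic 0-brane case

For $c=0$ we have $\Delta<2$, so type III does not occur. In pure Einstein–Maxwell theory $s=0$ as well, so a type I truncation has $k=0$.

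For $D\ne5$, the spherical reduction of Einstein–Maxwell theory therefore cannot be extended, in a standard and rotation-covariant way, by any propagating scalar or by the $SO(D-1)$ gauge fields. In particular, the two-dimensional theory with $SO(3)$ gauge fields used for near-extremal Reissner–Nordström black holes [14] is an effective description. It cannot be completed to an exact truncation of this form.

## 5 Ansätze with Derivatives

We now drop the form (8). Let $G$, $F$ and $\phi$ be any smooth functions of $y$ and of finitely many covariant derivatives of the fields of (5), defined near the rotation-invariant solutions. We require consistency, and covariance under two-dimensional diffeomorphisms, gauge transformations and rotations. We impose two non-degeneracy conditions:

1. On invariant solutions, $\rho$ is a function of $\Phi$ with $\rho'\ne0$.
2. Waves are not lifted to pure gauge. Precisely, at each point of an invariant solution, consider the linearized solutions with characteristic data $\delta q=v^jX$ on $u=0$ and zero data on $v=0$. For arbitrarily large $j$, some such solution has a lift whose Taylor series is not pure gauge.

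We first show that the hypersurfaces of constant $v$ are null. The data in condition 2 define a linearized solution on any background, and its lift vanishes to high order at $v=0$. Impose the gauge $\delta G_{vM}=\delta A_v=0$, where $\delta F=d\,\delta A$, by integrating from $v=0$. Each Taylor coefficient of the result depends continuously on finitely many derivatives of the background.

At the lowest order in $v$, the linearized field equations say that $G^{vv}$ times the leading coefficient of $(\delta G,\delta A,\delta\phi)$ is zero. So the whole series vanishes wherever $G^{vv}\ne0$. On an invariant background some coefficient is nonzero by condition 2, and by covariance this is true at every $y$ for a suitable $X$. That coefficient stays nonzero on nearby backgrounds. Hence $G^{vv}=0$ on them, and (9) and (10) apply with $L$ the null generator normalized by $Lu=1$.

We next integrate (10) along a horizon, as in the physical process form of the first law [15]. On the line $v=0$, let $u$ be affine for $g$ and set $A_u=0$. Prescribe $q=\varepsilon q_1(u)$, with $q_1$ compactly supported in $0<u<1$. At $u=0$, take the remaining data to be rotation-invariant, with $\partial_u\Phi=0$. Then (6) gives

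$$\partial_u\Phi=-\varepsilon^2\int_0^u\mathcal G(\dot q_1,\dot q_1)\,du+O(\varepsilon^3).$$

The quantities $\theta$, $\kappa$ and $\Sigma$ have weight one under boosts of the $(u,v)$ plane. They vanish whenever $\partial_u\Phi$ and all $\nabla_u^jq$ vanish, as one sees by boosting the remaining derivatives to zero. This has two consequences. First,

$$\Sigma=\varepsilon\sum_{j\ge1}P_j(u,y)\,\partial_u^jq_1+O(\varepsilon^2),$$

where the sum is finite. Second, $\theta=0$ at $u=0$, while $\theta=\lambda\,\partial_u\Phi+O(\varepsilon^3)$ at $u=1$, with $\lambda=\rho'/\rho$.

At first order in $\varepsilon$, equation (10) shows that $\theta=O(\varepsilon^2)$ throughout. At second order it integrates to

$$\int_0^1\Big|\sum_{j\ge1}P_j\,\partial_u^jq_1\Big|^2du=\lambda\int_0^1\mathcal G(\dot q_1,\dot q_1)\,du.\tag{27}$$

Insert $q_1=\chi(u)\cos(\omega u)X$, with $\chi$ an arbitrary bump function, and let $\omega\to\infty$. The highest coefficient $P_j$ must vanish if $j\ge2$, so only $P_1$ survives. The terms of order $\omega^2$ then give $|P_1X|^2=\lambda\,\mathcal G(X,X)$.

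Thus $P_1$ is an $SO(n)$-equivariant injection of $W$ into $E$. The bound (12) and the list of representations at the start of section 4.1 therefore hold for every such Ansatz. For $D\ne5$, the retained scalars form at most one multiplet, of degree $\ell\le2$. No dependence on derivatives allows one to keep a higher harmonic, two multiplets, or the breathing mode together with a non-singlet scalar.

The exclusion of $H_1$, the further exclusions in $D=5$, the restrictions on the gauge fields and the condition $\Delta=4$ have been proved only for standard Ansätze. Whether an Ansatz with derivatives can evade them remains open.
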